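\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist{itemsep=0.1em, topsep=0.2em, parsep=0.1em}

\title{Hypergraph containers from an expected maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a self-contained proof, about a page long, of Nenadov's probabilistic container theorem. The fingerprint of a set is defined as a minimiser of an explicit function, and the container is given by a formula. To see that a container spans few edges, we remove one vertex from a random set and then apply the Cauchy--Schwarz inequality. There is no algorithm, no induction on the uniformity and no tail estimate. The argument leaves no exceptional sets, so it also proves the container theorem of Balogh, Morris and Samotij and of Saxton and Thomason.
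\end{abstract}

\section{Introduction}

Consider a $k$-uniform hypergraph (a \emph{$k$-graph}) $\cH$ on a set $V$ of $N$ vertices. Write $e(\cH)$ for its number of edges, and $e(U)$ for the number of edges inside $U \subseteq V$. What can be said about a set of $m$ vertices which spans far fewer edges than a random one? Janson's inequality \cite{janson} bounds how often this happens in terms of
$$
    \mu_\cH(m) = e(\cH) (m/N)^k \qquad \text{and} \qquad
    \Delta_\cH(m) = \sum_{\substack{e, e' \in \cH \\ e \cap e' \neq \emptyset}} (m/N)^{|e \cup e'|},
$$
where the sum is over ordered pairs, including those with $e = e'$. Nenadov \cite{nenadov} showed that the same two parameters also govern the structure of such sets. With very few exceptions, each of them essentially lies in an almost-independent set, its \emph{container}, which is determined by a small part of it, its \emph{fingerprint}. In the statement, $\cP(U)$ is the power set of $U$ and $\cI_\eps(\cH) = \{U \subseteq V \colon e(U) \le \eps e(\cH)\}$. We make explicit a rounding which is suppressed in \cite{nenadov}.

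\begin{theorem}[Nenadov {\cite[Theorem 1.1]{nenadov}}] \label{thm:prob}
    Given $k \in \mathbb{N}$ and $\eps, B > 0$, there are $\gamma, T > 0$ with the following property. Let $\cH$ be a $k$-graph on an $N$-element set $V$, and let $m_0$ and $m$ be positive integers such that $Tm_0 \le m < N$ and
    \begin{equation} \label{eq:delta}
        \Delta_\cH(m_0) \le B \mu_\cH(m_0)^2 / m_0.
    \end{equation}
    Then there is $f_m \colon \cP(V)^{k-1} \to \cI_\eps(\cH)$ such that, with probability at least $1 - \eps^m$, a uniformly random $m$-element set $I \subseteq V$ satisfies
    \begin{enumerate}[(P1)]
        \item \label{P1} $e(I) \ge \gamma \mu_\cH(m)$, or
        \item \label{P2} $I \subseteq F \cup f_m(\mathbf F)$ for some $F \subseteq I$ with $|F| = \lfloor \eps m \rfloor$ and some $\mathbf F \in \cP(F)^{k-1}$.
    \end{enumerate}
\end{theorem}

We prove this in a stronger form, in which no set is exceptional, $I$ may have any size, and the fingerprint is a single set.

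\begin{theorem} \label{thm:main}
    Let $k \in \mathbb{N}$, $0 < \eps < 1$ and $B \ge 1$, and put
    $$
        T = 8kB / \eps^3 \qquad \text{and} \qquad \gamma = \eps / (2T^k).
    $$
    Let $\cH$ be a $k$-graph on an $N$-element set $V$, and let $m_0, m > 0$ be real numbers which satisfy \eqref{eq:delta} and $Tm_0 \le m \le N/\eps$. Then there is $f \colon \cP(V) \to \cI_\eps(\cH)$ such that every $I \subseteq V$ with $e(I) \le \gamma \mu_\cH(m)$ has a subset $S$ with $|S| \le \eps m$ and $I \subseteq f(S)$.
\end{theorem}

Theorem \ref{thm:main} is a form of the hypergraph container theorem of Balogh, Morris and Samotij \cite{bms} and Saxton and Thomason \cite{st}, and we recover the usual formulation in Section \ref{sec:application}. As explained below, up to the values of the constants it can also be deduced from known results. Our contribution is the proof.

\subsection{Proof outline}

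The proof of Theorem \ref{thm:prob} in \cite{nenadov} builds the container in $k-1$ stages, each with its own loop, and uses the deletion lemma of R\"odl and Ruci\'nski \cite{rr} together with two applications of the Paley--Zygmund inequality. For independent sets, several short constructions of containers are known. Bernshteyn, Delcourt, Towsner and Tserunyan \cite{bdtt} replace the usual algorithm by an extremal choice, as we also do. Nenadov and Pham \cite{np} analyse a greedy algorithm by induction on the uniformity, and then iterate the resulting lemma.

Closest to our argument is that of Campos and Samotij \cite{cs}, which also gives the shortest earlier route to Theorem \ref{thm:prob} that we know of. Their Theorem B provides containers for an arbitrary down-closed family $\cD$, with the guarantee that a random subset of a container belongs to $\cD$ with probability that is not too small. If $\cD$ is the family of sets spanning few edges, then Janson's lower-tail inequality turns this guarantee into Theorem \ref{thm:main} (and even saves the factor $k$ in $T$). This route has four ingredients: an algorithm guided by the hard-core model, a check that its output can be recovered from the fingerprint, an inequality relating the probability of a decreasing event to a conditional expectation, and Janson's inequality.

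We take from \cite{cs} the plan of working with an arbitrary down-closed family, describing containers through their random subsets, and bringing in the second moment only at the end. The new point is the quantity that we track, which makes all four ingredients unnecessary. For a binomial random set $X \subseteq V$ and $S \in \cD$, it is
$$
    \phi(S) = \E \Bigl[ \max_{S \subseteq J \in \cD} |J \cap X| \Bigr].
$$
For example, if $\cD$ consists of the triangle-free graphs on $n$ vertices, then $\phi(S)$ is the expected maximum number of edges of $G(n,p)$ that can be kept alongside $S$ without forming a triangle.

Think of the drop in $\phi$ caused by adding $v$ to $S$ as the cost of $v$, and let the container of $S$ consist of the vertices which cost at most a small constant $\delta$. Since $0 \le \phi \le \E|X|$, every $I \in \cD$ has a small subset $S$ with respect to which all of its vertices are cheap. On the other hand, if $v$ is cheap then usually some optimal $J$ contains $v$. When this happens and we add $v$ to $X$, \emph{every} optimal $J$ must contain $v$. Therefore one member of $\cD$ covers nearly all the cheap vertices in $X$ at once. By \eqref{eq:delta}, the few uncovered ones meet few edges inside $X$. Hence a random subset of the container spans few edges on average, which means that the container itself spans few edges.

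\section{Proof of the container theorems} \label{sec:proof}

A family $\cD \subseteq \cP(V)$ is \emph{down-closed} if it contains $\emptyset$ and all subsets of its members. We write $X \sim V_p$ if $X$ contains each element of $V$ independently with probability $p$.

\begin{definition}
    A set $C \subseteq V$ is \emph{$(p, \eta)$-coverable} by $\cD$ if, for $X \sim V_p$,
    $$
        \E \Bigl[ \min_{J \in \cD} |(C \cap X) \setminus J| \Bigr] \le \eta p N.
    $$
\end{definition}

\begin{lemma} \label{lemma:cover}
    Let $\cD$ be a down-closed family of subsets of an $N$-element set $V$, and let $0 < p \le 1/2$ and $\delta > 0$. There is a function $f \colon \cD \to \cP(V)$ such that
    \begin{enumerate}[(a)]
        \item \label{a} every $I \in \cD$ has a subset $S$ with $|S| \le pN/\delta$ and $I \subseteq f(S)$, and
        \item \label{b} for every $S \in \cD$, the set $f(S)$ is $(p, 2\delta)$-coverable by $\cD$.
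    \end{enumerate}
\end{lemma}

The lemma, which does not involve $\cH$ at all, is proved in Section \ref{sec:cover}. We first deduce the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Put
    $$
        \delta = \frac{\eps^2}{8kB} = \frac{1}{\eps T}, \qquad p = \frac{m}{TN} \le \delta, \qquad \mu = \mu_\cH(pN) = p^k e(\cH),
    $$
    so that $pN/\delta = \eps m$ and $\gamma \mu_\cH(m) = \eps \mu / 2$. Apply Lemma \ref{lemma:cover} to $\cD = \{J \subseteq V \colon e(J) \le \eps \mu / 2\}$, and set $f(S) = \emptyset$ for $S \notin \cD$. All that is left to check is that $e(C) \le \eps e(\cH)$ for every $C$ which is $(p, 2\delta)$-coverable by $\cD$.

    Let $X \sim V_p$, and for $v \in V$ let $d(v)$ be the number of edges $e$ with $v \in e \subseteq X$. Two intersecting edges cover at most $2k-1$ vertices and $pN \ge m_0$, so \eqref{eq:delta} gives
    $$
        \E \Bigl[ \sum_{v \in V} d(v)^2 \Bigr] = \sum_{e, e' \in \cH} |e \cap e'| \, p^{|e \cup e'|}
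        \le k \Bigl( \frac{pN}{m_0} \Bigr)^{2k-1} \Delta_\cH(m_0) \le \frac{kB\mu^2}{pN}.
    $$
    Choose $J \in \cD$, depending on $X$, so that $R = (C \cap X) \setminus J$ is as small as possible. Then $\E|R| \le 2\delta pN$. An edge inside $C \cap X$ either lies in $J$ or meets $R$. Using the Cauchy--Schwarz inequality over the pairs $(X, v)$, we conclude that
    \begin{align*}
        p^k e(C) = \E[e(C \cap X)] &\le \E[e(J)] + \E \Bigl[ \sum_{v \in R} d(v) \Bigr] \\
        &\le \frac{\eps \mu}{2} + \Bigl( \E|R| \cdot \E \Bigl[ \sum_{v \in V} d(v)^2 \Bigr] \Bigr)^{1/2}
        \le \frac{\eps \mu}{2} + \mu \sqrt{2\delta k B} = \eps p^k e(\cH). \qedhere
    \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prob}]
    We may assume that $\eps < 1$, as otherwise there is nothing to prove, and that $B \ge 1$, as increasing $B$ weakens \eqref{eq:delta}. Take $T$, $\gamma$ and $f$ from Theorem \ref{thm:main}. We show that every $m$-element set $I$ which violates \ref{P1} satisfies \ref{P2}.

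    For $k \ge 2$, set $f_m(F_1, \ldots, F_{k-1}) = f(F_1)$. Take $S \subseteq I$ from Theorem \ref{thm:main} and let $\mathbf F = (S, \ldots, S)$. For $k = 1$ the domain of $f_m$ is a single point, which we map to the set $A$ of vertices lying in no edge. Here $S = I \setminus A$ has size $e(I) < \gamma \mu_\cH(m) \le \eps m$. In both cases, any $F$ of size $\lfloor \eps m \rfloor$ with $S \subseteq F \subseteq I$ witnesses \ref{P2}.
\end{proof}

\section{Coverable sets} \label{sec:cover}

We abbreviate $U \cup \{v\}$ and $U \setminus \{v\}$ to $U + v$ and $U - v$. Part \ref{b} is proved by comparing the optimum for a random sample with and without one element. This device is familiar from randomised optimisation, for instance from the sampling lemma of G\"artner and Welzl \cite{gw}.

\begin{proof}[Proof of Lemma \ref{lemma:cover}]
    Let $X \sim V_p$. For $S \in \cD$ and $Y \subseteq V$, define
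    $$
        \alpha(S, Y) = \max \{ |J \cap Y| \colon S \subseteq J \in \cD \} \qquad \text{and} \qquad \phi(S) = \E[\alpha(S, X)],
    $$
    and note that $0 \le \phi(S) \le pN$. The container of $S$ is
    $$
        f(S) = \{ v \in V \colon S + v \in \cD \ \text{ and } \ \phi(S) - \phi(S + v) \le \delta \}.
    $$

    \ref{a} Given $I \in \cD$, choose $S \subseteq I$ which minimises $\phi(S) + \delta |S|$. Comparing $S$ with $\emptyset$ shows that $\delta |S| \le pN$. Comparing $S$ with $S + v$ shows that every $v \in I$ lies in $f(S)$.

    \ref{b} Fix $S \in \cD$. For each $Y \subseteq V$, fix a set $J(Y)$ which attains the maximum in $\alpha(S, Y)$. Consider $v \in f(S)$ and put
    $$
        g(Y) = \alpha(S, Y) - \alpha(S + v, Y).
    $$
    Then $g \ge 0$, because the second maximum is over a smaller family, and $\E[g(X)] \le \delta$.

    Suppose that $v \in Y \setminus J(Y)$. Removing $v$ from $Y$ does not change $\alpha(S, Y)$, as witnessed by $J(Y)$. It does decrease $\alpha(S + v, Y)$ by one, since every set competing in that maximum contains $v$. Hence $g(Y - v) = g(Y) + 1 \ge 1$. It follows that
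    $$
        \Pr[v \in X \setminus J(X)] \le \sum_{Y \ni v} \Pr[X = Y] \, g(Y - v)
        = \frac{p}{1-p} \sum_{Z \not\ni v} \Pr[X = Z] \, g(Z) \le 2p \, \E[g(X)] \le 2\delta p.
    $$
    Summing over $v \in f(S)$ gives $\E|(f(S) \cap X) \setminus J(X)| \le 2\delta pN$, as required.
\end{proof}

\section{Application: Containers from degree conditions} \label{sec:application}

Container theorems are most often stated with bounds on degrees in place of \eqref{eq:delta}, as in \cite{bms, np}. That formulation follows from Theorem \ref{thm:main} by a direct computation, with no need to iterate.

\begin{corollary}
    Let $K \ge 1$ and $\eps, \tau \in (0,1)$. Let $\cH$ be a $k$-graph on an $N$-element set $V$ such that, for each $1 \le \ell \le k$, every set of $\ell$ vertices lies in at most $K \tau^{\ell - 1} e(\cH) / N$ edges. Then there is $f \colon \cP(V) \to \cI_\eps(\cH)$ such that every independent set $I$ has a subset $S$ with $|S| \le 16 k^3 K \eps^{-2} \tau N$ and $I \subseteq f(S)$.
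\end{corollary}
\begin{proof}
    Let $m_0 = k \tau N$. Grouping the pairs $(e, e')$ according to $e$ and $e \cap e'$, we get
    $$
        \Delta_\cH(m_0) \le e(\cH) \sum_{\ell = 1}^k \binom{k}{\ell} \frac{K \tau^{\ell - 1} e(\cH)}{N} (k\tau)^{2k - \ell}
        = kK \Bigl( \Bigl(1 + \frac1k \Bigr)^k - 1 \Bigr) \frac{\mu_\cH(m_0)^2}{m_0}.
    $$
    Thus \eqref{eq:delta} holds with $B = 2kK$. Put $m = Tm_0$, where $T = 8kB/\eps^3$, so that $\eps m = 16 k^3 K \eps^{-2} \tau N$. If $\eps m \le N$, apply Theorem \ref{thm:main}. Otherwise take $S = I$, with $f(S) = S$ for independent $S$ and $f(S) = \emptyset$ for all other $S$.
\end{proof}

The bound on $|S|$ is polynomial in $k$, a feature first obtained by Balogh and Samotij \cite{bs}. For container lemmas with a better dependence on the uniformity, see Campos and Samotij \cite{cs} and Campos and Cheng \cite{cc}.

{\small
\begin{thebibliography}{99}

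\bibitem{bms} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{bs} J.~Balogh and W.~Samotij. An efficient container lemma. \emph{Discrete Anal.}, 2020. arXiv:1910.09208.

\bibitem{bdtt} A.~Bernshteyn, M.~Delcourt, H.~Towsner, and A.~Tserunyan. A short nonalgorithmic proof of the containers theorem for hypergraphs. \emph{Proc. Amer. Math. Soc.}, 147:1739--1749, 2019.

\bibitem{cc} M.~Campos and X.~Cheng. Containers meets Park--Pham. arXiv:2612.07914, 2026.

\bibitem{cs} M.~Campos and W.~Samotij. Towards an optimal hypergraph container lemma. arXiv:2408.06617, 2024.

\bibitem{gw} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.}, 25:569--590, 2001.

\bibitem{janson} S.~Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms}, 1:221--229, 1990.

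\bibitem{nenadov} R.~Nenadov. Probabilistic hypergraph containers. \emph{Israel J. Math.}, 261, 2024. arXiv:2111.06363.

\bibitem{np} R.~Nenadov and H.~T. Pham. Short proof of the hypergraph container theorem. \emph{Combin. Probab. Comput.}, 2025. arXiv:2408.08514.

\bibitem{rr} V.~R\"odl and A.~Ruci\'nski. Threshold functions for Ramsey properties. \emph{J. Amer. Math. Soc.}, 8:917--942, 1995.

\bibitem{st} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201:925--992, 2015.

\end{thebibliography}
}

\end{document}
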